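# Lattice polarized K3 surfaces beyond reflexive polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror symmetry for K3 surfaces can be expressed as an exchange of orthogonal lattices. For Batyrev's families, Rohsiepe verified this by computer for each of the 4319 reflexive polyhedra. However, 665,599 polyhedra occur as Newton polyhedra of K3 surfaces, and a family need not use all monomials of its polyhedron. We prove a lattice mirror theorem for all these polyhedra and for every choice of monomials that includes the interior one. If the exponents generate the character lattice, the generic transcendental lattice is the sum of a hyperbolic plane and the toric Picard lattice of the mirror. Otherwise this formula can fail, and we show that it is corrected by an explicit rational $B$-field. The proof uses neither a classification of polyhedra nor a computer.

## 1 Introduction

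Mirror symmetry exchanges the complex and Kähler deformations of two Calabi–Yau manifolds. On a K3 surface both kinds of deformation live in one lattice, so the exchange becomes a statement about orthogonal sublattices [AM, Dol]. Most explicit mirror pairs, on the other hand, come from combinatorial constructions. One would like to know which lattices these constructions exchange.

For Batyrev's construction [Bat], an answer was conjectured by Dolgachev [Dol, Conj. 8.6] and established by Rohsiepe [Roh]. Let $X$ and $Y$ be very general K3 hypersurfaces belonging to dual reflexive polyhedra, and let $U$ be the hyperbolic plane. Then the transcendental lattice of $X$ is
$$\mathrm{Tr}(X)\cong U\oplus \mathrm{Pic}_{\mathrm{tor}}(Y),\tag{1}$$
where $\mathrm{Pic}_{\mathrm{tor}}$ is generated by the ambient divisors. Rohsiepe compared discriminant forms for all 4319 polyhedra. Later Iritani matched Lefschetz thimbles and vanishing cycles with ambient K-theory [Ir1, Ir2], and Ueda related this to Dolgachev's conjecture [Ue]. Matsumura and Nagano treated the smooth Fano polyhedra by elliptic fibrations [MN].

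Reflexivity is much stronger than the K3 condition. Up to isomorphism, 665,599 lattice polyhedra give K3 surfaces [BKS]. Artebani, Comparin and Guilbot extended Batyrev's duality to *good pairs* of such polyhedra, including the Berglund–Hübsch–Krawitz families [ACG]. Clarke's duality allows arbitrary sets of monomials [Cl]. The comparisons with lattice mirror symmetry known to us cover special cases. They either replace the Newton polyhedra by reflexive ones [Ma, MW] or use nonsymplectic automorphisms ([ABS], but see [BCDP]).

The purpose of this paper is to determine $\mathrm{Tr}(X)$ from the mirror for all of these families, provided that the interior monomial is present. We prove (1) whenever the exponents of the monomials generate the character lattice. In general, $\mathrm{Tr}(X)$ is the part of the Mukai lattice of $Y$ cut out by an explicit subspace and a rational $B$-field. The correction is necessary: for one good pair we find $U(5)\oplus\langle20\rangle$, which contains no hyperbolic plane. Along the way we compute the generic transcendental lattice of surfaces of any geometric genus whose equation has prescribed monomials, including an interior one.

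Several tools are adapted from earlier work. Our cycles are a topological version of the Lagrangian sections of Abouzaid and Hanlon [Ab, Han]. Their intersections are counted by winding numbers, as in [KT]. That they generate the thimble lattice is in substance Iritani's theorem, and we use his unimodularity argument. The rounding in Section 4 is the numerical form of Kawamata's functor [Ka1]. What has to be added is the passage from vanishing cycles to the full transcendental lattice, and its identification with a primitive lattice on the mirror.

The paper is organized as follows. Section 2 extends the lattice picture by rational $B$-fields. Section 3 calculates transcendental lattices of toric hypersurfaces, and Section 4 the toric Picard lattice of the mirror. Section 5 contains the main theorem, its proof and two examples.

## 2 Orthogonal lattices and rational $B$-fields

The Mukai lattice of a K3 surface $Y$ is $\mathbb Z\oplus H^2(Y,\mathbb Z)\oplus\mathbb Z$, with product
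$$\big((r,\ell,s),(r',\ell',s')\big)=\ell\cdot\ell'-rs'-r's.$$
A line bundle has Mukai vector $v(\mathcal L)=(1,c_1,1+c_1^2/2)$, and $(v(\mathcal L),v(\mathcal L'))=-\chi(\mathcal L^{-1}\otimes\mathcal L')$.

**Definition 2.1** Let $L\subset H^2(Y,\mathbb Z)$ be a primitive sublattice, $W\subset L_{\mathbb Q}$ a subspace and $\beta\in L_{\mathbb Q}$. We put $\tilde L=\mathbb Z\oplus L\oplus\mathbb Z\cong U\oplus L$ and
$$\tilde L(W,\beta)=\{(r,\ell,s)\in\tilde L:\ \ell-r\beta\in W\}.$$
The smallest positive $r$ occurring in this lattice is denoted by $m$.

**Remark 2.2** This lattice describes sigma models with Kähler class in $W_{\mathbb R}$ and $B$-field in $\beta+W_{\mathbb R}$. Such frozen $B$-fields are familiar from orbifolds [Asp] and twisted K3 surfaces [HS]. The isotropic vector $(0,0,1)$ has divisibility $m$ in $\tilde L(W,\beta)$. It lies in a hyperbolic plane exactly when $m=1$, and then the lattice is $U\oplus(L\cap W)$.

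**Lemma 2.3** *Let $X,Y$ be projective K3 surfaces and let $L\subset H^2(Y,\mathbb Z)$ be primitive. If $\mathrm{Tr}(X)\cong U\oplus L$, then $L^\perp\cong U\oplus\mathrm{Pic}(X)$.*

**Proof:** Both lattices have signature $(2,20-\mathrm{rk}\,L)$ and discriminant form $-q_L$. The second is indefinite, and its rank exceeds the length of its discriminant group by at least two. It is therefore unique in its genus [Nik, Cor. 1.13.3]. $\Box$

## 3 Transcendental lattices for toric hypersurfaces

### 3.1 Toric preliminaries

Let $M\cong\mathbb Z^3$ and $N$ be dual lattices, and let $\mathbb T=N\otimes\mathbb C^*$. No Calabi–Yau condition is imposed in this section.

**Definition 3.1** A **support** is a finite set $A\subset M$ that contains $0$ and whose convex hull $\Delta$ has $0$ in its interior. We write $\mathrm{Tr}(A)$ for the transcendental lattice, modulo torsion, of a smooth projective model of $\sum_{a\in A}c_ax^a=0$ with very general coefficients.

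The finite group $G=\mathrm{Hom}(M/\mathbb ZA,\mathbb C^*)\subset\mathbb T$ acts on all these surfaces. For $g\in G$ we write $g=\exp(2\pi i\,n_g)$, where $n_g\in N_{\mathbb Q}$ is integral on $A$.

Choose a regular triangulation of $\partial\Delta$ with vertex set $I\subset A$. The cones over its simplices, with generators $I$, define a smooth projective toric stack $\mathcal V$. A function $\psi\in\mathbb Z^I$ defines the line bundle $\mathcal O(\psi)=\mathcal O(\sum_b\psi(b)D_b)$, whose Euler characteristic we call $\chi(\psi)$. We write $\mathbf 1$ for the constant function and $\mathbf 1_J$ for the indicator function of $J\subset I$. We use three known facts.

1. Let $\varepsilon(J)=\sum_{\tau\subset J}(-1)^{|\tau|}$, summed over the simplices with vertices in $J$, including the empty one. Then [BHu]
$$\chi(\psi)=\sum_{n\in N}\varepsilon\big(\{b\in I:\psi(b)+\langle b,n\rangle<0\}\big).\tag{2}$$
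2. We have $\chi(0)=1$ and, by Serre duality, $\chi(\psi-\mathbf 1)=-\chi(-\psi)$.
3. The group $K_0(\mathcal V)$ is generated by line bundles, and its rank is the normalized volume $\mathrm{Vol}(\Delta)$ [BHo]. It is free with unimodular Euler form, because $\mathcal V$ has a full exceptional collection [Ka2].

Define functions $e_\psi:\mathbb Z^I\to\mathbb Z$ by
$$e_\psi(\varphi)=-\chi(\varphi-\psi)-\chi(\psi-\varphi)=\chi(\varphi-\psi-\mathbf 1)-\chi(\varphi-\psi).$$

For a triangle $\sigma$, let $P_\sigma=\mathbb Z^\sigma/N$ be the character group of the stabilizer of the corresponding fixed point. Let $[\psi]\in P_\sigma$ be the class of $\psi|_\sigma$. The order $d_\sigma$ of $[\mathbf 1]$ is the lattice distance from $0$ to the facet containing $\sigma$.

**Definition 3.2** A function $P_\sigma\to\mathbb Z$ is **balanced** of weight $w$ if its sum over every coset of $\langle[\mathbf 1]\rangle$ equals $w$. Fix $\sigma$. We denote by $\Lambda_I$ the group of functions on $\mathbb Z^I$ generated by the $e_\psi$ and the balanced functions of $[\varphi]\in P_\sigma$.

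**Lemma 3.3** *Balanced functions of weight zero are integer combinations of the $e_\psi$.*

**Proof:** By the Koszul resolution of the fixed point, $\sum_{J\subset\sigma}(-1)^{|J|}\chi(\varphi-\mathbf 1_J)$ is $1$ if $[\varphi]=0$ and $0$ otherwise. Hence $\sum_{J\subset\sigma}(-1)^{|J|}e_{\psi+\mathbf 1_J}$ is the indicator function of $[\psi]+[\mathbf 1]$ minus that of $[\psi]$. These differences generate the balanced functions of weight zero. $\Box$

### 3.2 Calculation of the lattice of vanishing cycles

Let $f$ have Newton polyhedron $\Delta$. Assume that $f$ is nondegenerate at infinity, that is, its part on each proper face has a smooth zero set in $\mathbb T$. Fix a smooth projective toric compactification of $\mathbb T$ whose fan refines the normal fan of $\Delta$.

The constant term lies on no proper face. So the closures of all fibres of $f$ meet the toric boundary transversally and in the same curve $D$, and Picard–Lefschetz theory applies to $f$ as to a proper map. There are $\mathrm{Vol}(\Delta)$ critical points, counted with multiplicity [Kou]. For a smooth fibre $Z$, the thimble group $H_3(\mathbb T,Z)$ is therefore free of rank $\mathrm{Vol}(\Delta)$, and the sequence
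$$H_3(\mathbb T,Z)\xrightarrow{\ \partial\ }H_2(Z)\to H_2(\mathbb T)\to0\tag{3}$$
is exact.

Let $\bar Z$ be the closure of $Z$. Let $\Lambda(\Delta)\subset H^2(\bar Z,\mathbb Z)/\text{torsion}$ be the orthogonal complement of the components of $D$. It has the following properties.

- It is the image of $H_2(Z)=H^2_c(Z)$, by the exact sequence of the pair $(\bar Z,D)$.
- It is nondegenerate, by the Hodge index theorem, since $D$ supports an ample divisor.
- It is spanned over $\mathbb Q$ by vanishing cycles. Indeed, by (3), its quotient by them is a quotient both of a Hodge structure of weight $-2$ and of $H_2(\mathbb T,\mathbb Q)$, which has weight $-4$.

The polynomials with support in $A$ that are nondegenerate at infinity and have a smooth zero set form a connected space. We may thus compute $\Lambda(\Delta)$, with its $G$-action, from one convenient member.

Let $h$ be a strictly convex piecewise linear function on the fan of $\mathcal V$. Put
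$$f=\sum_{b\in I}c_bx^b,\qquad c_b=e^{-\kappa h(b)}.$$
After a small perturbation of $h$, this polynomial is nondegenerate at infinity. Fix $0<\delta<1/(2|I|)$, to be specified further in Section 3.3. For $u\in N_{\mathbb R}$ define
$$t_b(u)=c_be^{\langle b,u\rangle},\qquad \mu(u)=\max_bt_b(u),\qquad S(u)=\{b:t_b(u)\ge\delta\mu(u)\}.$$

**Lemma 3.4** *For large $\kappa$ the following hold.*

1. *If $\mu(u)\ge1$, then $S(u)$ is a simplex of the triangulation.*
2. *If $t_b(u)=R\ge1$ for the three vertices of a triangle $\sigma$, then all other $t_b(u)$ are at most $e^{-c\kappa}R$. Here $c>0$ is independent of $\kappa$ and $R$.*

**Proof:** Suppose that $S=S(u)$ is not a simplex. Write $\sum_{b\in S}b=\sum\lambda_{b'}b'$, with $\lambda_{b'}\ge0$ and the $b'$ in one simplex. Convexity of $\Delta$ gives $\sum\lambda_{b'}\le|S|$. Strict convexity of $h$ gives $c_S:=\sum_{b\in S}h(b)-\sum\lambda_{b'}h(b')>0$. Pairing the relation with $u$, we get
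$$\kappa c_S\le|S|\,|\log\delta|+\Big(\sum\lambda_{b'}-|S|\Big)\log\mu(u)\le|S|\,|\log\delta|.$$
This is impossible for large $\kappa$.

For the second claim, write $b\notin\sigma$ as $\sum_{b'\in\sigma}\lambda_{b'}b'$. Then $\sum\lambda_{b'}\le1$ and $h(b)>\sum\lambda_{b'}h(b')$, which gives the bound. $\Box$

Choose smooth functions $\rho_\sigma\ge0$, supported in the open sets $\{\mu>1,\ S(u)\subset\sigma\}$, with sum $1$ on $\{\mu\ge2\}$. For $\psi\in\mathbb R^I$, let $n_\sigma(\psi)\in N_{\mathbb R}$ be the linear function that agrees with $\psi$ on $\sigma$. Put
$$\theta_\psi=\sum_\sigma\rho_\sigma\,n_\sigma(\psi),\qquad \Gamma_\psi=\{\exp(u+2\pi i\,\theta_\psi(u)):u\in N_{\mathbb R}\}.$$
By construction,
$$\langle b,\theta_\psi(u)\rangle=\psi(b)\quad\text{if }\mu(u)\ge2\text{ and }b\in S(u).\tag{4}$$
So if $\psi\in\mathbb Z^I+s\mathbf 1$, then $\mathrm{Re}(e^{-2\pi is}f)\ge\mu/2$ on the part of $\Gamma_\psi$ where $\mu\ge2$. On the rest, $|f|\le2|I|$.

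Choose $R>4|I|$ such that all critical values have modulus less than $R/2$, and let $Z=f^{-1}(R)$. For $\psi\in\mathbb Z^I+s\mathbf 1$, the cycle $\Gamma_\psi$ defines a class in
$$\mathcal H_s=H_3\big(\mathbb T,\{\mathrm{Re}(e^{-2\pi is}f)\ge R/2\}\big)\cong H_3\big(\mathbb T,f^{-1}(Re^{2\pi is})\big).$$
These groups form a local system in $s$, and $\Gamma_{\psi+s\mathbf 1}$ is a flat section. Intersection in $\mathbb T$ pairs $\mathcal H_{1/2}=\mathcal H_{-1/2}$ with $\mathcal H_0$. Below, $\pm$ denotes signs that depend only on orientation conventions.

**Lemma 3.5** *For $\psi,\varphi\in\mathbb Z^I$ we have $\Gamma_{\psi+\frac12\mathbf 1}\cdot\Gamma_\varphi=\pm\chi(\psi-\varphi)$.*

**Proof:** Since $\theta_\psi$ is linear in $\psi$, we may take $\varphi=0$. The intersection points are the zeros of the maps $\theta=\theta_{\psi+\frac12\mathbf 1}+n$ with $n\in N$. For fixed $n$, their signed count is the degree of $\theta$ on a large sphere. Let $J=\{b:\psi(b)+\langle b,n\rangle<0\}$. By (2), it suffices to show that this degree is $\varepsilon(J)$.

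Let $p(u)\in\partial\Delta$ be the barycentre of $S(u)$ with weights $t_b(u)-\delta\mu(u)$. On a large sphere $\langle p(u),u\rangle>0$, so $p$ has degree one. Let $\eta:\partial\Delta\to M_{\mathbb R}\setminus0$ be the map that is linear on simplices, sends $b\in J$ to $-b$, and fixes the other vertices. By (4), $\langle\eta(p(u)),\theta(u)\rangle>0$. Hence $\deg\theta=\deg\eta$.

Take a general vector in $M_{\mathbb R}$, and write it as $\sum_{b\in\sigma}\lambda^\sigma_bb$ for each triangle $\sigma$. Count the preimages of its ray under $\eta$. With square brackets denoting truth values, this gives
$$\deg\eta=\sum_\sigma\prod_{b\in\sigma}\big([\lambda_b^\sigma>0]-[b\in J]\big)=\sum_{\tau\subset J}(-1)^{|\tau|}\,\#\{\sigma\supset\tau:\lambda^\sigma_b>0\text{ for all }b\in\sigma\setminus\tau\}.$$
Each cardinality on the right is $1$, because the star of $\tau$ projects to a complete fan. $\Box$

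For $\alpha\in H_2(Z)$, let $\gamma(\alpha)\in\mathcal H_{1/2}$ be the class swept out by transporting $\alpha$ over the circle $Re^{2\pi is}$, $|s|\le\frac12$. Represent $\Gamma\in\mathcal H_0$ by thimbles over paths that cross this circle only at $R$. This shows that
$$\gamma(\alpha)\cdot\Gamma=\pm\,\alpha\cdot\partial\Gamma.\tag{5}$$

**Proposition 3.6** *The $\Gamma_\psi$ with $\psi\in\mathbb Z^I$ generate $H_3(\mathbb T,Z)$. Moreover,*
$$\partial\Gamma_\psi\cdot\partial\Gamma_\varphi=e_\psi(\varphi),\qquad g\,\partial\Gamma_\psi=\partial\Gamma_{\psi+n_g}\quad(g\in G).$$

**Proof:** Write a basis of $K_0(\mathcal V)$ in terms of line bundles, and form the same combinations of the cycles. By Lemma 3.5, we obtain $\mathrm{Vol}(\Delta)$ classes in $\mathcal H_0$ and as many in $\mathcal H_{1/2}$, with unimodular intersection matrix. As $\mathcal H_0$ is free of this rank, the former are a basis.

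The class $\gamma(\partial\Gamma_\psi)$ is the difference of the two transports of $\Gamma_\psi$ to $s=\pm\frac12$. Thus it equals $\pm(\Gamma_{\psi+\frac12\mathbf 1}-\Gamma_{\psi-\frac12\mathbf 1})$. Now (5) and Lemma 3.5 give $\partial\Gamma_\psi\cdot\partial\Gamma_\varphi=\pm e_\psi(\varphi)$.

To fix the sign, note that $\Gamma_0$ is the positive real locus. On it $f$ is a proper, strictly convex function of $u$, so $\Gamma_0$ is a thimble. Hence $(\partial\Gamma_0)^2=-2=e_0(0)$.

Finally, $g\Gamma_\psi$ and $\Gamma_{\psi+n_g}$ differ by a compactly supported homotopy. $\Box$

### 3.3 Calculation of the complete lattice

The vanishing cycles in general span only a sublattice of finite index in $\Lambda(\Delta)$. The missing classes can all be found near a single triangle.

**Proposition 3.7** *The map $\alpha\mapsto(\varphi\mapsto\alpha\cdot\partial\Gamma_\varphi)$ is an isomorphism $\Lambda(\Delta)\to\Lambda_I$. The constant function $1$ is represented by a $G$-invariant closed surface $\alpha_0\subset Z$, on which $G$ acts freely.*

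In particular, $\Lambda_I$ does not depend on $\sigma$. It is a lattice, whose product is determined by $(\xi,e_\psi)=\xi(\psi)$.

**Proof:** The map is injective, since the $\partial\Gamma_\varphi$ span the nondegenerate space $\Lambda(\Delta)_{\mathbb Q}$. It sends $\partial\Gamma_\psi$ to $e_\psi$.

Let $\sigma=\{b_1,b_2,b_3\}$ and $y_i=c_{b_i}x^{b_i}/R$. The map $y:\mathbb T\to(\mathbb C^*)^3$ is a covering with group $P_\sigma$. Up to a positive real translation, it does not depend on $\kappa$ or $R$. Let $Z_\sigma=\{y_1+y_2+y_3=1\}\subset\mathbb T$.

The inclusion of the plane $\{y_1+y_2+y_3=1\}$ in $(\mathbb C^*)^3$ is, up to homotopy, that of the 2-skeleton of a 3-torus [Hat]. Passing to the covering, we see that $H_2(Z_\sigma)\to H_2(\mathbb T)$ is onto. Choose cycles $\alpha_1,\alpha_2,\alpha_3$ in $Z_\sigma$ that map to a basis. Let $\alpha_0$ be the surface $|y_2|=|y_3|=\frac14$ in $Z_\sigma$.

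Fix a relatively compact neighbourhood of these cycles that is invariant under the compact torus. Take $\delta$ small and then $\kappa$ large. By Lemma 3.4, on this neighbourhood $S(u)=\sigma$, and $f/R$ is $C^1$-close to $y_1+y_2+y_3$. So the $\alpha_j$ can be moved slightly into $Z$. We keep the equations $|y_2|=|y_3|=\frac14$ for $\alpha_0$, so that it remains $G$-invariant. The action of $G$ on it is free, as $G$ acts by translations.

In this neighbourhood, $\Gamma_\varphi$ is the sheet $\{\exp(u+2\pi i\,n_\sigma(\varphi))\}$ of $y^{-1}(\mathbb R^3_{>0})$. This sheet depends only on $[\varphi]$. The class $\gamma(\alpha_j)$ is represented by applying the rotations $y\mapsto e^{2\pi is}y$, $|s|\le\frac12$, to $\alpha_j\subset Z_\sigma$. The resulting chain meets the sheet only at $s=0$.

By (5), $\alpha_j\cdot\partial\Gamma_\varphi$ is therefore, up to a fixed sign, the intersection number in $Z_\sigma$ of $\alpha_j$ with the lift labelled $[\varphi]$ of the real triangle $\{y_i>0\}$. The surface $\alpha_0$ meets each lift once, so with a suitable orientation it gives the function $1$.

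Next consider the 4-dimensional submanifold
$$Q=\{\exp(u+2\pi i\,n_\sigma(\varphi+s\mathbf 1)):u\in N_{\mathbb R},\ s\in\mathbb R/d_\sigma\mathbb Z\}\subset\mathbb T.$$
On $Q$ the three $y_i$ have the same argument. So $Q$ meets $Z_\sigma$ transversally, and precisely in the lifts whose labels lie in $[\varphi]+\langle[\mathbf 1]\rangle$. The sum of our function over this coset is thus
$$\pm\,\alpha_j\cdot Q=\pm\langle[\alpha_j],d_\sigma n_\sigma(\mathbf 1)\rangle,\qquad[\alpha_j]\in H_2(\mathbb T)\cong M.$$
This does not depend on the coset, so the function is balanced. The vector $d_\sigma n_\sigma(\mathbf 1)\in N$ is primitive, so the weights of $\alpha_1,\alpha_2,\alpha_3$ generate $\mathbb Z$.

By (3), the group $H_2(Z)$ is generated by $\alpha_1,\alpha_2,\alpha_3$ and the $\partial\Gamma_\psi$. By Lemma 3.3, its image is exactly $\Lambda_I$. $\Box$

### 3.4 The very general member

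It remains to remove the algebraic classes from $\Lambda(\Delta)$. This is Lefschetz's monodromy argument (see [Lam], and [BrG] for toric threefolds), applied to one character of $G$ at a time.

The character group of $G$ is $M/\mathbb ZA$. Let $\Xi$ be the set of characters that generate the same cyclic group as the class of some interior lattice point of $\Delta$.

**Theorem 3.8** *For every support $A$, the lattice $\mathrm{Tr}(A)$ is isometric to the sublattice of $\Lambda_I$ whose complexification is the sum of the eigenspaces with characters in $\Xi$, and which is primitive in $\Lambda_I$. Here $G$ acts by $(g\xi)(\varphi)=\xi(\varphi-n_g)$.*

**Proof:** The space $H^{2,0}(\bar Z)$ has a basis of residues indexed by the interior lattice points of $\Delta$, and $G$ acts on each by the corresponding character [Kh]. The set $\Xi$ consists of the Galois conjugates of these characters. So the lattice in the statement is a primitive sub-Hodge structure containing $H^{2,0}$, and it contains $\mathrm{Tr}(A)$.

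On the other hand, $\mathrm{Tr}(A)$ is rational, is invariant under $G$ and under monodromy, and meets every eigenspace indexed by $\Xi$ nontrivially after complexification. It therefore suffices to show that each nonzero eigenspace $\Lambda_\nu\subset\Lambda(\Delta)_{\mathbb C}$ is irreducible under monodromy.

The pairs $(c,x)$ with $df_c(x)=0$ form a vector bundle over $\mathbb T$. By generic smoothness, a general $f_c$ with support $A$ is a Morse function. The critical value $\lambda(c)$ at a critical point $x(c)$ satisfies $\partial\lambda/\partial c_a=x(c)^a$. So for general $c$, two critical points with the same value lie in one $G$-orbit. Each singular fibre thus has one free $G$-orbit of nodes, with disjoint vanishing cycles $g\zeta$. Its local monodromy acts on $\Lambda_\nu$ by
$$\alpha\mapsto\alpha+\sum_g(\alpha\cdot g\zeta)\,g\zeta=\alpha+|G|\,(\alpha\cdot\zeta)\,\zeta_\nu,$$
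where $\zeta_\nu$ is the projection of $\zeta$ to $\Lambda_\nu$.

The discriminant is irreducible, being the image of an open part of the vector bundle $\{(c,x):f_c(x)=0,\ df_c(x)=0\}$. As usual, it follows that all vanishing cycles are conjugate under monodromy, up to sign and the action of $G$.

By nondegeneracy, a nonzero invariant subspace of $\Lambda_\nu$ pairs nontrivially with some $\zeta$. It then contains this $\zeta_\nu$, and hence all of them. They span $\Lambda_\nu$. $\Box$

**Remark 3.9** If $A$ generates $M$, then $\mathrm{Tr}(A)\cong\Lambda_I$. Changing the radii shows that $\alpha_0^2=0$, so $\alpha_0$ and $\partial\Gamma_0$ span a hyperbolic plane. Thus $\mathrm{Tr}(A)$ splits off $U$, whatever the geometric genus.

## 4 The toric Picard lattice of the mirror

### 4.1 The terminal model

**Definition 4.1** Supports $A\subset M$ and $A^\vee\subset N$ are **dual** if $\langle a,n\rangle\ge-1$ for all $a\in A$ and $n\in A^\vee$.

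A support $A$ admits a dual exactly when $\Delta$ is almost reflexive, and this is equivalent to the general hypersurface being birational to a K3 surface [BKS, §3]. The good pairs of [ACG] give the dual supports that contain all lattice points of their convex hulls. Batyrev's case is $\mathrm{conv}(A^\vee)=\Delta^*$.

From now on, fix dual supports. Every nonzero $w\in M$ satisfies $\langle w,n\rangle\le-1$ for some $n\in A^\vee$. In particular, $0$ is the only interior lattice point of $\Delta$.

Insert the remaining points of $\hat I=\partial\Delta\cap M$ into the triangulation by successive star subdivisions. Extend each $\psi\in\mathbb Z^I$ along the way by rounding down: if the new vertex is $b'=\sum_{b\in\tau}\lambda_bb$, in the relative interior of $\tau$, give it the value $\lfloor\sum\lambda_b\psi(b)\rfloor$. Call the final extension $\hat\psi\in\mathbb Z^{\hat I}$.

**Lemma 4.2** *Composition with $\psi\mapsto\hat\psi$ is an isometry $\Lambda_{\hat I}\to\Lambda_I$. It sends $e_{\hat\psi}$ to $e_\psi$ and $1$ to $1$.*

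**Proof:** It suffices to treat one subdivision. We first show that $\chi(\hat\psi-\hat\varphi)=\chi(\psi-\varphi)$, term by term in (2).

Put $k(b)=\psi(b)-\varphi(b)+\langle b,n\rangle$, and let $J$ be the set where $k<0$. The corresponding integer at $b'$ is $\sum\lambda_bk(b)$, rounded up or down. Since $\sum\lambda_b=1$, it is negative if $\tau\subset J$ and nonnegative if $\tau\cap J=\emptyset$.

The subdivision replaces each simplex $\tau\cup\tau''$ containing $\tau$ by the simplices $\{b'\}\cup\tau'\cup\tau''$ with $\tau'\subsetneq\tau$. If $b'$ is nonnegative, then $\tau\not\subset J$, and neither the old nor the new simplices contribute to $\varepsilon$. If $b'$ is negative, then $\tau\cap J\neq\emptyset$, so $\sum_{\tau'\subset\tau\cap J}(-1)^{|\tau'|}=0$. This says that the two contributions agree.

The classes $\mathcal O(\hat\psi)$ therefore contain, in their span, a unimodular sublattice of full rank of the new K-group. So they generate it. Thus the $e_{\hat\psi}$ generate the same group as all the $e$'s, and our map is injective and preserves products.

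Let $\hat\sigma\subset\sigma$ be a new triangle. Rounding commutes with adding $\mathbf 1$ and with adding elements of $N$. So it induces a map $P_\sigma\to P_{\hat\sigma}$ that commutes with adding $[\mathbf 1]$. As $d_\sigma=d_{\hat\sigma}$, this map sends each coset bijectively onto a coset. Balanced functions therefore pull back to balanced functions of the same weight. By Lemma 3.3, the image is $\Lambda_I$. $\Box$

Let $V$ be the toric variety of the final triangulation. Its maximal cones are spanned by empty tetrahedra. So its singular points are isolated, of type $\frac1d(a,d-a,1)$ with $0<a<d$ and $\gcd(a,d)=1$ [MS]. Let $\bar Y\subset V$ be the closure of a general hypersurface with support $A^\vee$.

**Lemma 4.3** *The surface $\bar Y$ is anticanonical and has Du Val singularities. Its minimal resolution $\pi:Y\to\bar Y$ is a K3 surface. Near a point of type $\frac1d(a,d-a,1)$, the pair $(V,\bar Y)$ is analytically isomorphic to $(\mathbb C^3,\{z_3=0\})/\mathbb Z_d$.*

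**Proof:** For $b\in\hat I$ we have $\min_{n\in A^\vee}\langle b,n\rangle=-1$. So $\bar Y$ is anticanonical, with equation $\sum_nc_n\prod_bz_b^{\langle b,n\rangle+1}$.

As in [ACG], the pair $(V,\bar Y)$ has a toric log resolution. On it, the divisor of a primitive vector $w$ has log discrepancy $-\min_n\langle w,n\rangle\ge1$. The pair is thus canonical. By [KM, 5.50, 5.51], $\bar Y$ is normal with Du Val singularities, and $K_{\bar Y}\sim0$. Toric vanishing gives $H^1(\mathcal O_{\bar Y})=0$.

At a singular point of $V$, take the lattice vector $w=\frac1d(a,d-a,1)$. The monomial belonging to $n$ has $w$-weight $\langle w,n\rangle+1+\frac1d$. This is positive, and equals $\frac1d$ for some $n$. So the local equation has no constant term, and it contains a coordinate of weight $\frac1d$. We may assume that this coordinate is $z_3$, and replace it by the equation. $\Box$

Exchanging $A$ and $A^\vee$ shows that the general surface with support $A$ is also birational to a K3 surface.

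### 4.2 Calculation of the toric Picard lattice

For $\psi\in\mathbb Z^{\hat I}$, put $\mathcal L_\psi=\pi^*(\mathcal O_V(\psi)|_{\bar Y})/\text{torsion}$. By Lemma 4.3, a singular point of $V$, with triangle $\sigma$, is an $A_{d-1}$ point of $\bar Y$. The McKay correspondence [GV, KV] gives the following.

- Each $\mathcal L_\psi$ is a line bundle.
- The exceptional curves $C$ over this point are labelled by the nonzero elements of $P_\sigma\cong\mathbb Z_d$. The degree of $\mathcal L_\psi$ on $C$ is $1$ if $C$ has label $[\psi]$, and $0$ otherwise.
- The complex $R\pi_*(\mathcal L_\varphi^{-1}\otimes\mathcal L_\psi)$ is the reflexive sheaf $\mathcal O_{\bar Y}(\psi-\varphi)$.

The last sheaf is the quotient of $\mathcal O_V(\psi-\varphi)$ by $\mathcal O_V(\psi-\varphi-\mathbf 1)$. Hence
$$(v(\mathcal L_\psi),v(\mathcal L_\varphi))=e_\psi(\varphi).\tag{6}$$

**Definition 4.4** The **toric Picard lattice** $L=\mathrm{Pic}_{\mathrm{tor}}(Y)$ is generated by the $\mathcal L_\psi$ and by the exceptional curves $C$ over the singular points of $V$.

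If $\Delta$ is reflexive, then $V$ is smooth and this is the lattice of [Roh].

**Lemma 4.5** *The lattice $L$ is primitive in $H^2(Y,\mathbb Z)$.*

**Proof:** Let $V^\circ$ be the smooth locus of $V$, let $\bar Y^\circ=\bar Y\cap V^\circ$, and let $Y^\circ=\pi^{-1}(\bar Y^\circ)$. The group $H^2(V^\circ)$ is generated by toric divisors. The kernel of $H^2(Y)\to H^2(Y^\circ)$ is generated by the curves $C$. So $H^2(Y)/L$ embeds in the cokernel of the composition
$$H^2(V^\circ)\to H^2(\bar Y^\circ)\to H^2(Y^\circ).$$
The fibres of $\pi$ are points or trees of rational curves. By the Leray spectral sequence, the second map is injective with torsion-free cokernel. It remains to show that $H^3(V^\circ,\bar Y^\circ)$ is torsion-free.

By Lemma 4.3, the pair of links at a singular point of $V$ is $(S^5,S^3)/\mathbb Z_d$. It has no cohomology in degrees $\le3$. Hence, for the smooth threefold $\Omega=V\setminus\bar Y$,
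$$H^3(V^\circ,\bar Y^\circ)=H^3(V,\bar Y)=H_3(\Omega).$$
The torsion of this group equals that of $H^4(\Omega)$.

Let $V_0$ be the toric variety of the fan over the faces of $\Delta$. The divisor $\bar Y$ is the pullback of an ample anticanonical $\mathbb Q$-Cartier divisor on $V_0$. So there is a proper birational map $q:\Omega\to\Omega_0$ to an affine threefold.

The support of $R^jq_*\mathbb Z$ has dimension at most one for $j>0$, and is finite for $j>2$. A constructible sheaf on an affine variety has no cohomology above the dimension of its support [Dim]. So $H^{4-j}(\Omega_0,R^jq_*\mathbb Z)=0$ for $j<4$, and $H^4(\Omega)$ embeds in $H^0(\Omega_0,R^4q_*\mathbb Z)$. This group is free, being a finite sum of top cohomology groups of projective surfaces. $\Box$

**Proposition 4.6** *There is an isometry $\tilde L\to\Lambda_{\hat I}$ that sends $v(\mathcal L_\psi)$ to $e_\psi$ and $(0,0,-1)$ to $1$.*

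**Proof:** We first show that the rational span $E$ of the $v(\mathcal L_\psi)$ is $\tilde L_{\mathbb Q}$. It contains $(1,0,1)$. Taking a second difference of powers of an ample line bundle on $V$, we see that it contains $(0,0,1)$. So $E=\mathbb Q\oplus E_2\oplus\mathbb Q$, with $E_2$ spanned by the $c_1(\mathcal L_\psi)$. Write
$$c_1(\mathcal L_\psi)=\pi^*D_\psi+\sum_\sigma w_\sigma([\psi]),\qquad D_\psi=\sum_b\psi(b)D_b,$$
where $w_\sigma([\psi])$ is a rational combination of the curves over the fixed point of $\sigma$. Here $w_\sigma(0)=0$, and the other values form the dual basis to these curves.

A multiple of $D_\psi$ is Cartier, so $\pi^*D_\psi\in E_2$, and therefore $\sum_\sigma w_\sigma([\psi])\in E_2$. Now fix $\sigma$ and take the alternating sum over $\psi+\mathbf 1_J$, $J\subset\sigma$. The terms of all other triangles cancel. On $\mathbb Q[P_\sigma]$, this operation is multiplication by $\prod_{b\in\sigma}(1-g_b)$, where $g_b$ is the group element $[\mathbf 1_{\{b\}}]$.

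Each $g_b$ generates $P_\sigma$, so the image of this multiplication is the augmentation ideal. The map $w_\sigma$ sends this ideal onto the span of the curves over $\sigma$. Thus $E_2=L_{\mathbb Q}$.

By the Hodge index theorem, $L$ is nondegenerate. Pairing with the $v(\mathcal L_\varphi)$ therefore embeds $\tilde L$ in the functions on $\mathbb Z^{\hat I}$. The generators of $\tilde L$ are mapped as follows:

- $v(\mathcal L_\psi)$ goes to $e_\psi$, by (6);
- $(0,0,-1)$ goes to $1$;
- $(0,C,0)$ goes to the indicator function of the label of $C$.

For the triangles of $V$, the class $[\mathbf 1]$ generates $P_\sigma$. So every function on $P_\sigma$ is balanced, and all of them are generated by $1$ and these indicator functions. The image is $\Lambda_{\hat I}$, and (6) shows that products are preserved. $\Box$

## 5 Main result and proof

We can now state the main theorem. For $\psi\in\mathbb Z^I$, put
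$$\beta_\psi=\frac1{|G|}\sum_{g\in G}c_1\big(\mathcal L_{\widehat{\psi+n_g}}\big),\qquad\beta=\beta_0,\qquad W=\mathrm{span}_{\mathbb Q}\{\beta_\psi-\beta\}\subset L_{\mathbb Q}.$$

**Theorem 5.1** *Let $A$ and $A^\vee$ be dual supports. Let $X$ be the very general K3 surface with support $A$, and let $Y$ be the mirror K3 surface of Section 4. Then $L=\mathrm{Pic}_{\mathrm{tor}}(Y)$ is primitive in $H^2(Y,\mathbb Z)$, and the following hold.*

1. *$\mathrm{Tr}(X)\cong\tilde L(W,\beta)$.*
2. *The integer $m$ of Definition 2.1 is divisible by the exponent of $M/\mathbb ZA$. It equals $1$ if and only if $A$ generates $M$.*
3. *If $A$ generates $M$, then*
$$\mathrm{Pic}(X)^\perp\cong U\oplus\mathrm{Pic}_{\mathrm{tor}}(Y),\qquad\mathrm{Pic}_{\mathrm{tor}}(Y)^\perp\cong U\oplus\mathrm{Pic}(X).$$

*The same statements hold with $A$ and $A^\vee$ exchanged.*

The lattice points of a three-dimensional reflexive polyhedron generate $M$, since an empty triangle in a facet gives a basis. So we obtain the following.

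**Corollary 5.2** *Formula (1) holds for every good pair of three-dimensional polyhedra whose Newton polyhedron has lattice points generating $M$. In particular it holds for all reflexive polyhedra, which recovers Rohsiepe's result without a computer.*

**Remark 5.3** As in the computation of [Roh], the two directions of the duality are given by separate isometries. We do not construct one isometry of Mukai lattices that induces both. The hypothesis $0\in A$ is also used essentially. Thus the theorem covers the Berglund–Hübsch–Krawitz pencils, but makes no claim about their Delsarte members.

**Proof of Theorem 5.1:** Primitivity is Lemma 4.5. Proposition 3.7, Lemma 4.2 and Proposition 4.6 give an isometry
$$\Lambda(\Delta)\cong\tilde L,\qquad\partial\Gamma_\psi\mapsto v(\mathcal L_{\hat\psi}),\qquad\alpha_0\mapsto(0,0,-1).$$

The only interior lattice point of $\Delta$ is $0$. So Theorem 3.8 gives $\mathrm{Tr}(X)=\Lambda(\Delta)^G$. Over $\mathbb Q$, this lattice is spanned by the orbit sums $\sum_g\partial\Gamma_{\psi+n_g}$, and it contains $\alpha_0$. The orbit sums map to vectors of the form $|G|\,(1,\beta_\psi,*)$. Together with $(0,0,1)$, these span the space $\{(r,\ell,s):\ell-r\beta\in W\}$. This proves the first statement.

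If $G$ is trivial, then $\beta=0$ and $W=L_{\mathbb Q}$, so $m=1$ and $\mathrm{Tr}(X)\cong U\oplus L$. Lemma 2.3 now gives the third statement.

For the second, let $\alpha\in\Lambda(\Delta)^G$ correspond to $(r,\ell,s)$, so that $r=\alpha\cdot\alpha_0$. Let $g\in G$ have order $k$. The surface $\bar Z$ is birational to a K3 surface, so it is simply connected. Also $H^3(\mathbb Z_k,\mathbb Z)=0$. Hence the invariant class $\alpha$ lifts to the $\langle g\rangle$-equivariant cohomology of $\bar Z$.

The group $\langle g\rangle$ acts freely on the surface $\alpha_0$. So the restriction of $\alpha$ to $\alpha_0$ is pulled back from the quotient, and $k$ divides $r$. $\Box$

**Example 5.4** Let $b_1+b_2+b_3+b_4=0$, and let $M$ be generated by the $b_i$ and $(b_1+2b_2+3b_3+4b_4)/5$. The set $A=\{0,b_1,\dots,b_4\}$ contains all lattice points of its convex hull, and $V=\mathbb P^3/\mathbb Z_5$. The invariant monomials
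$$z_1^3z_2,\quad z_2^3z_4,\quad z_4^3z_3,\quad z_3^3z_1,\quad z_1z_2z_3z_4$$
form a dual support. So we have a good pair, with $G\cong\mathbb Z_5$, and $\bar Y$ has four $A_4$ points.

Here $G\to P_\sigma$ is bijective for each $\sigma$, so $\beta_\psi-\beta=\pi^*D_\psi$. The lattice $L\cap W$ consists of the pullbacks of Cartier divisors. It is generated by the class $H$ induced by $\mathcal O_{\mathbb P^3}(5)$, with $H^2=20$.

The class $\beta$ is a combination of the sixteen exceptional curves and has degree $\frac15$ on each. Hence $(5\beta)^2=-40$. Since $5\beta\in L$, Theorem 5.1 gives $m=5$. The basis $(0,0,-1)$, $(5,5\beta,-4)$, $(0,H,0)$ yields
$$\mathrm{Tr}(X)\cong U(5)\oplus\langle20\rangle.$$
All products are divisible by $5$. So (1) fails for this good pair, whichever lattice is put in place of $\mathrm{Pic}_{\mathrm{tor}}(Y)$.

**Example 5.5** For the Dwork pencil $\sum z_i^4=4\lambda\prod z_i$, the support consists of $0$ and the vertices of the quartic simplex. We have $G\cong\mathbb Z_4^2$, and $Y$ is the mirror quartic. Each of the six edges of $\Delta$ contributes a chain $E_1,E_2,E_3$ of $(-2)$-curves. If we insert midpoints first, we find
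$$\beta=-\tfrac18\sum_{\text{edges}}(3E_1+2E_2+3E_3),\qquad L\cap W=\mathbb ZH,\quad H=-K_V|_Y,\quad H^2=4.$$

Clearly $8\beta\in L$. If $4\beta$ were in $L+W$, some affine function would have integer values at the four vertices, with all pairwise differences congruent to $2$ modulo $4$. This is impossible, so $m=8$.

Since $(8\beta)^2=-120$, the orthogonal basis $(8,8\beta,-8)$, $(8,8\beta,-7)$, $(0,H,0)$ gives
$$\mathrm{Tr}(X)\cong\langle8\rangle\oplus\langle-8\rangle\oplus\langle4\rangle\cong\langle8\rangle\oplus\langle8\rangle\oplus\langle-4\rangle.$$
This is the known lattice of the pencil (cf. [BiG]).
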